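\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}

\title{Encodings for Point Configurations without Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order type of \(n\) points in the plane records the orientation of every
triple. Cardinal, Chan, Iacono, Langerman, and Ooms proved that it can be
stored in \(O(n^2(\log\log n)^2/\log n)\) bits, computed in quadratic time,
from which any orientation can be read in \(O(\log n)\) time. They also proved
that \(O(n^2)\) bits suffice for abstract order types. Their proof encodes a
hierarchical cutting of the dual arrangement. We give an elementary proof of
the same theorems, degenerate configurations included. It divides a wiring
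diagram into horizontal strips chosen by the pigeonhole principle, and answers
queries by binary search. We then lower the query time to
\(O(\log n/\log\log n)\) within the same space bounds, and deduce the
higher-dimensional case directly from the planar one.
\end{abstract}

\section{Introduction}

In 1986, Chazelle asked for the number of bits needed to specify an order
type (see~\cite{GP93}). The \emph{order type} of points \(p_i=(u_i,v_i)\),
\(i\in[n]\), is the function
\[
\chi(a,b,c)=\sgn
\begin{vmatrix}1&u_a&v_a\\1&u_b&v_b\\1&u_c&v_c\end{vmatrix},
\]
which tells whether three points turn left, turn right, or are collinear. Such
order types are called \emph{realizable} and are dual to line arrangements.
\emph{Abstract} order types are the chirotopes of rank-three oriented matroids
and are dual to pseudoline arrangements~\cite{BLSWZ}.

There are \(2^{\Theta(n^2)}\) abstract order types~\cite{Kn92,Fe97} and
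\(2^{\Theta(n\log n)}\) realizable ones~\cite{GP86,Al86}. The difficulty is to
find a short description from which a single orientation can be read quickly.
Coordinates may need exponentially many bits~\cite{GPS89}. The ranks of all
crossings along all dual lines give constant query time but take
\(\Theta(n^2\log n)\) bits. Felsner's code~\cite{Fe97} has \(O(n^2)\) bits but
is decoded by sweeping the arrangement.

Cardinal, Chan, Iacono, Langerman, and Ooms~\cite{CCILO} obtained logarithmic
query time with \(O(n^2)\) bits in the abstract case and \(o(n^2)\) bits in the
realizable case. They start from Chazelle's hierarchical cuttings~\cite{Ch93},
for lines and for pseudolines. On each of logarithmically many levels they
store the cyclic order of the pseudolines around every cell, treat cells of
lower dimension separately, and bound the record of a pseudoline with the Zone
Theorem. At the bottom, canonical labelings lead to shared lookup tables.
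Shorter encodings are known for lines with only three slopes~\cite{3SUM}, but
we know of no other proof of the general theorems.

\subsection*{Our Results}

Section~\ref{sec:strips} proves the three main theorems of~\cite{CCILO}
without cuttings. We divide a wiring diagram into strips and remember when each
wire changes strip. At a suitable moment, found by binary search, either the
strip numbers of three wires reveal their orientation, or all three wires share
a strip. This reduces an instance of size \(n\) to \(O(n^2/t^2)\) instances of
size \(2t\), and two such reductions suffice. Three classical results are used
without proof: the representation of abstract order types by wiring diagrams,
Warren's bound on sign patterns, and, for preprocessing only, the
quadratic-time construction of a line arrangement.

The later sections are not needed for that proof. They recover the remaining
encodings of~\cite{CCILO}. Section~\ref{sec:query} reaches query time
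\(O(\log n/\log\log n)\) at no asymptotic cost in space, whereas the realizable
bound of~\cite{CCILO} grows to \(O(n^2/\log^{1-\varepsilon}n)\).
Section~\ref{sec:high} treats higher dimensions.

Several ingredients are borrowed. We keep from~\cite{CCILO} the plan of ending
with tiny subarrangements that share lookup tables, and the sizes of those
subarrangements. Selecting every \(t\)-th level of an arrangement by averaging
is the first step of Matou\v{s}ek's construction of planar
cuttings~\cite{Ma90}; we need none of its later steps. Our epochs resemble the
windows of Chazelle's filtering search~\cite{Ch86}, and two levels of indexing
above a table are standard in succinct data structures~\cite{Ja89}. Our
contribution is to show that strips alone are enough to answer orientation
queries (Lemmas~\ref{lem:meet} and~\ref{lem:reduce}).

\section{Encoding Order Types via Strips}\label{sec:strips}

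We work in the model of~\cite{CCILO}, a word-RAM with words of at least
\(\log n\) bits and the usual arithmetic and bitwise operations.

\begin{definition}
An \((S,Q)\)-encoding of a function on \([n]^k\), with \(k\) fixed, is a string
of \(S\) bits from which a fixed word-RAM algorithm computes any requested
value of the function in time \(Q\).
\end{definition}

\begin{theorem}\label{thm:abstract}
Every abstract order type on \(n\) elements admits an
\((O(n^2),O(\log n))\)-encoding.
\end{theorem}

\begin{theorem}\label{thm:realizable}
Every realizable order type on \(n\) elements admits an
\((O(\frac{n^2(\log\log n)^2}{\log n}),O(\log n))\)-encoding.
\end{theorem}

\begin{theorem}\label{thm:time}
Both encodings can be built from the real coordinates of \(n\) points in
\(O(n^2)\) time, on a real RAM or by a constant-degree algebraic decision tree.
\end{theorem}

We assume throughout that \(n\) exceeds a suitable constant.

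\paragraph*{Wiring Diagrams}
A \emph{wiring diagram} has \(n\) wires on \(n\) tracks, numbered from bottom
to top. Wire \(a\) starts on track \(a\). Each \emph{move} reverses the wires
on a block of consecutive tracks, and every pair of wires is exchanged by
exactly one move. For \(a<b<c\), set \(\chi(a,b,c)=+1\), \(-1\), or \(0\)
according to whether \(b\) is below, above, or inside the block when \(a\) and
\(c\) are exchanged. Extend \(\chi\) to all triples as an alternating function,
so that only queries with \(a<b<c\) need attention. Two consecutive moves with
no common wire \emph{commute}: performing them in the other order does not
change \(\chi\).

Points with \(u_1<\dots<u_n\) have the same order type as the diagram obtained
by sweeping the lines \(Y=v_i-u_iX\) from left to right, one vertex at a time.
Any point set takes this form after we merge repeated points, shear, and
relabel. More generally, the topological representation
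theorem~\cite{FL78,Go80} (see \cite[Chapter~6]{BLSWZ}) states that every
abstract order type can be written as
\begin{equation}\label{eq:rep}
(i,j,k)\mapsto e_ie_je_k\,\chi(\omega_i,\omega_j,\omega_k),
\end{equation}
where \(\chi\) comes from a diagram with at most \(n\) wires, each \(\omega_i\)
is a wire, and \(e_i\in\{-1,0,1\}\). The \(\omega_i\) and \(e_i\) take
\(O(n\log n)\) bits, so it is enough to encode wiring diagrams.

We may also assume that the diagram is \emph{simple}, meaning that every move
is a \emph{swap} of two wires. Indeed, a move can be broken into swaps by
letting its wires, in increasing order, each climb over the larger ones. This
turns every zero of \(\chi\) on an increasing triple into \(+1\) and keeps the
nonzero values. Call the result \(\chi^+\). Letting the wires, in decreasing
order, each sink below the smaller ones turns those zeros into \(-1\) and gives
\(\chi^-\). Since \(\chi=(\chi^++\chi^-)/2\), we just encode both. If \(\chi\)
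is realized by points with \(u_1<\dots<u_n\), then \(\chi^\pm\) is realized by
the points \((u_i,v_i\pm\varepsilon u_i^2)\) for small \(\varepsilon>0\),
because this perturbation, in the style of~\cite{EC95}, adds
\(\pm\varepsilon(u_b-u_a)(u_c-u_a)(u_c-u_b)\) to the determinant.

\paragraph*{Idea}
A simple diagram has \(N=\binom n2\) swaps. By \emph{time}
\(x\in\{0,\dots,N\}\) we mean the state after \(x\) swaps. Read from bottom to
top, three wires \(a<b<c\) have one of two histories:
\begin{equation}\label{eq:history}
abc\to bac\to bca\to cba\quad(\chi=+1),\qquad
abc\to acb\to cab\to cba\quad(\chi=-1).
\end{equation}
Wire \(b\) visits the bottom only in the first and the top only in the second.
Seeing it below both other wires, or above both, at any single moment therefore
settles the query. A rough knowledge of heights is often enough for that.

Partition the tracks into \emph{strips} of consecutive tracks, numbered
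upwards, and let \(s_a(x)\) be the strip of wire \(a\) at time \(x\). Call
\(x\) a \emph{meeting time} of two wires if they are then in the same strip or
on adjacent tracks.

\begin{lemma}\label{lem:meet}
Let \(a<b<c\) and let \(x\) be a meeting time of \(a\) and \(c\). Either all
three wires are in one strip at time \(x\), or
\[
\chi(a,b,c)=\sgn\bigl(s_a(x)+s_c(x)-2s_b(x)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that they are not all in one strip. Then \(b\) is not between \(a\)
and \(c\), by the definition of a meeting time. If \(b\) is below both, then
\(\chi(a,b,c)=+1\) by~\eqref{eq:history}, and the numbers \(s_a(x)-s_b(x)\) and
\(s_c(x)-s_b(x)\) are nonnegative and not both zero. The case of \(b\) above
both is symmetric.
\end{proof}

\paragraph*{Intersection Location}
We find a meeting time of \(a<c\) by binary search. Maintain an interval
\([x,y]\), initially \([0,N]\), such that \(a\) is below \(c\) at time \(x\)
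and above \(c\) at time \(y\). If \(y=x+1\), the two wires are about to be
swapped, so return \(x\). Otherwise let \(z=\lfloor(x+y)/2\rfloor\). Return
\(z\) if \(s_a(z)=s_c(z)\), continue with \([z,y]\) if \(s_a(z)<s_c(z)\), and
continue with \([x,z]\) if \(s_a(z)>s_c(z)\).

This search reads only strip numbers, and well-chosen strips make those cheap
to store.

\begin{lemma}\label{lem:reduce}
For every simple diagram on \(n\) wires and every integer \(1\le t\le n/2\),
there are \(O(n^2/t^2)\) sets of \(2t\) wires, called \emph{groups}, and an
\emph{index} that, given \(a<b<c\), returns either \(\chi(a,b,c)\), or the
number of a group containing \(a,b,c\) together with their ranks in that group.
The index can be implemented with
\begin{itemize}
\item[(i)] \(O(\frac{n^2}{t}\log n)\) bits and query time \(O(\log^2 n)\), or
\item[(ii)] \(O(\frac{n^2}{t}\log^2 n)\) bits and query time \(O(\log n)\).
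\end{itemize}
\end{lemma}

\begin{proof}
For a shift \(\sigma\in\{0,\dots,t-1\}\), put track \(h\) in strip
\(\lfloor(h+\sigma)/t\rfloor\). Each swap straddles two strips for exactly one
\(\sigma\), so we can fix a shift for which at most \(N/t\) swaps do. Say that
a wire \emph{jumps} when it changes strip. There are at most \(2N/t\) jumps in
total.

For each strip, divide time into \emph{epochs}, starting one at time \(0\) and
another at every \(t\)-th jump into that strip. The wires present in the strip
at some time of an epoch form a group. There are at most \(2t\) of them, and we
add arbitrary wires to get exactly \(2t\). The number of groups is at most
\((n/t+2)+2N/t^2=O(n^2/t^2)\).

Store three kinds of sorted arrays: for each wire, its initial strip followed
by the times and destinations of its jumps; for each strip, the starting times
and group numbers of its epochs; and for each group, its wires. With the
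offsets that locate the arrays, these are \(O(n^2/t)\) numbers of \(O(\log n)\)
bits. One binary search in an array evaluates any \(s_a(z)\).

To answer a query, find a meeting time \(x\) of \(a\) and \(c\), and apply
Lemma~\ref{lem:meet}. If the three wires share a strip, four more binary
searches find the epoch containing \(x\) and the three ranks in its group.
Finding \(x\) takes \(O(\log^2 n)\) time and the rest takes \(O(\log n)\). This
proves~(i).

For~(ii) we only have to find \(x\) faster. The intervals obtained from
\([0,N]\) by repeated halving form a binary tree of depth \(O(\log n)\). For
each wire \(a\), store a copy of this tree, pruned below every interval on
which \(s_a\) is constant, and write in each node the value of \(s_a\) at its
midpoint \(z\). A jump occurs in at most one interval per level, so the copies
have \(O(\frac{n^2}{t}\log n)\) nodes in total, each of \(O(\log n)\) bits. The
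search descends the trees of \(a\) and \(c\) together. If it continues below a
leaf of one of them, the value in that leaf remains valid. Each step now takes
constant time.
\end{proof}

\paragraph*{Encoding}
Apply Lemma~\ref{lem:reduce}(ii) with parameter \(T=\lceil\log^3 n\rceil\).
The order type of each group, relabeled by rank, is that of a simple diagram on
\(2T\) wires, as one sees by deleting the other wires. Apply
Lemma~\ref{lem:reduce}(i) to any such diagram, with a parameter \(t\le T\)
chosen below. We call the resulting groups \emph{leaves}. There are
\(O(n^2/T^2)\cdot O(T^2/t^2)=O(n^2/t^2)\) leaves, each with \(2t\) wires. For
every order type on \([2t]\) that occurs at a leaf, write one table of all its
values.

The encoding consists of the outer index, the inner indices, the tables, a
pointer from each outer group to its inner index and its array of leaves, and
a pointer from each leaf to its table. These pointers have \(O(\log n)\) bits.
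Offsets within an inner index are relative to its start and have \(O(\log T)\)
bits. A header gives the pointer width in \(O(\log\log n)\) self-delimiting
bits, followed by the parameters and the positions of the parts.

\paragraph*{Space Complexity}
To bound the number of tables we recall two known
counts~\cite{Kn92,Fe97,GP86,Al86}, with their standard short arguments.

\begin{lemma}\label{lem:count}
Simple diagrams on \(m\) wires have at most \(2^{m^2}\) order types, of which
\(2^{O(m\log m)}\) are realizable.
\end{lemma}

\begin{proof}
Let \(g_i\) be the lower track of the \(i\)-th swap. For each order type,
choose the diagram whose sequence \((g_i)\) is lexicographically least. Then
\(g_{i+1}\ge g_i-1\), as otherwise the two swaps commute and give a smaller
sequence. The numbers \(g_i+2i\) thus increase strictly, and the subset of
\([m^2]\) that they form determines the diagram.

By Warren's theorem~\cite{Wa68}, \(M\ge k\) polynomials of degree at most \(D\)
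in \(k\) real variables have at most \((4eDM/k)^k\) sign vectors without zeros.
For the second claim, apply this to the \(\binom m3\) determinants, which have
degree two in the \(2m\) coordinates.
\end{proof}

Leaves of a realizable order type are realizable. So, for a small enough
constant \(\delta>0\), there are at most \(\sqrt n\) tables if we take
\[
t=\lfloor\delta\sqrt{\log n}\rfloor\quad\text{(abstract case)},\qquad
t=\lfloor\delta\log n/\log\log n\rfloor\quad\text{(realizable case)}.
\]
The outer index, inner indices, pointers, and tables contribute, in this order,
\[
O\left(\frac{n^2}{T}\log^2 n+\frac{n^2}{T^2}\cdot\frac{T^2}{t}\log T
+\frac{n^2}{t^2}\log n+t^3\sqrt n\right)
=O\left(\frac{n^2\log\log n}{t}+\frac{n^2\log n}{t^2}\right)
\]
bits. This is \(O(n^2)\) in the abstract case and
\(O(n^2(\log\log n)^2/\log n)\) in the realizable case.

\paragraph*{Correctness and Query Complexity}
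By Lemma~\ref{lem:reduce}, the outer index answers the query or passes it to
an inner index, which answers it or passes it to a table. The total time is
\(O(\log n+\log^2T)=O(\log n)\). Theorems~\ref{thm:abstract}
and~\ref{thm:realizable} follow.

\paragraph*{Preprocessing Time}
It remains to build the encoding from coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Merge repeated points and apply the shear \((u,v)\mapsto(u+\lambda v,v)\),
where \(\lambda\) is one more than the largest ratio \((u_j-u_i)/(v_i-v_j)\)
with \(v_i\ne v_j\), or \(0\) if there is none. The abscissas are now distinct,
and we sort by them. This takes \(O(n^2)\) time.

The simple diagrams of any \(m\) of the points can be computed in \(O(m^2)\)
time, as follows. Construct the possibly degenerate arrangement of the dual
lines in \(O(m^2)\) time~\cite{EOS86}, direct its edges from left to right, and
sort its vertices topologically. This order is reached from the sweep order by
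exchanging consecutive vertices that share no line. Such moves commute, so we
have a diagram with the correct order type. Break its moves into swaps as
above. Doing this for the whole set, for every outer group, and for every leaf
takes \(O(n^2)\) time in total.

Given a diagram on \(m\) wires, one pass selects the shift and a second fills
the arrays of Lemma~\ref{lem:reduce}. With the sorting of the groups, this
takes \(O(m^2)\) time, hence \(O(n^2)\) over all indices. The pruned trees of
the outer index cost \(O(1)\) binary searches per node, or
\(O(\frac{n^2}{T}\log^2n)\) time.

To match leaves with tables, list for each wire of a leaf the order in which it
crosses the others. By~\eqref{eq:history}, two leaves have the same order type
exactly when these strings of \(O(t^2)\) symbols agree. Insert the strings into
a trie with an array of children at each node. For each new string, fill a
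table by evaluating determinants and replacing zeros as in \(\chi^\pm\). This
takes \(O(n^2+t^3\sqrt n)\) time. Finally, every test on real numbers is the
sign of a constant-degree rational function of \(O(1)\) input coordinates, so
the bound holds in both models.
\end{proof}

\section{Sublogarithmic Query Complexity}\label{sec:query}

We now make the search for a meeting time examine many moments at once. As
in~\cite[Section~3]{CCILO}, we pack rounded positions into words and store
explicitly the few pairs for which rounding is inconclusive.

\begin{theorem}\label{thm:fast}
Theorems~\ref{thm:abstract}--\ref{thm:time} remain true with query time
\(O(\log n/\log\log n)\).
\end{theorem}

Put \(L=\lceil\log n\rceil\) and \(B=\lceil\sqrt L\rceil\), and raise \(T\) to
\(L^5\). Since \(\log T\) is still \(O(\log\log n)\), the bounds for the inner
indices and tables are unchanged. It suffices to give an outer index with
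\(O(n^2/L)\) bits and the stated query and construction times.

\paragraph*{Wide Trees}
The \emph{probes} of an interval \([x,y]\) are
\(z_j=x+\lfloor j(y-x)/B\rfloor\) for \(0\le j\le B\). If \(y-x\ge2\), its
children are the \(B\) intervals \([z_{j-1},z_j]\). Let \(f\) be a function on
an integer interval of length at most \(n^2\), with values of \(O(L)\) bits,
that changes value \(k\) times. Its \emph{wide tree} is obtained by splitting
recursively, pruning below intervals where \(f\) is constant, and storing in
each node the values of \(f\) at both endpoints. The tree has \(O(1+kBL)\)
nodes of \(O(L)\) bits, and a descent evaluates \(f\) in
\(O(\log n/\log\log n)\) time.

Store a wide tree for each \(s_a\), and one for the current group number of
each strip. These have \(O(n^2BL/T)\) nodes in total. Once a meeting time is
known, four descents and three binary searches in a group complete the outer
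query.

\paragraph*{Bit Packing}
Let \(I\) be a node of the tree of \(s_a\), and let \(d_a(I)\) count the jumps
of \(a\) during \(I\). The \emph{scale} of the node is the least
\(q\in\{1,2,4,\dots\}\) with \(d_a(I)\le Tq\). The node stores the exponent of
its scale and, for every power of two \(q\le n\), the \emph{\(q\)-sketch}
\[
\bigl(\lfloor s_a(z_j)/q\rfloor\bmod 5T\bigr)_{j=1}^{B},
\]
which has \(O(B\log T)=o(\log n)\) bits. If \(s_a\) is constant on \(I\), the
same scale and sketches are valid for all subintervals.

Suppose that the search has reached \(I=[x,y]\), with \(a\) below \(c\) at time
\(x\) and above it at time \(y\). If \(y=x+1\), return \(x\). Otherwise let
\(q\) be the larger scale of the two wires on \(I\). The function \(s_a-s_c\)
is nonpositive at \(x\), is nonnegative at \(y\), and has total variation at
most \(2Tq\) on \(I\). Hence \(|s_a-s_c|\le2Tq\) on \(I\), and each difference
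\[
\Delta_j=\lfloor s_a(z_j)/q\rfloor-\lfloor s_c(z_j)/q\rfloor,
\qquad 1\le j\le B,
\]
lies in \([-2T,2T]\) and is determined by the two \(q\)-sketches. Note that
\(\Delta_B\ge0\). A table of size \(n^{o(1)}\), indexed by pairs of sketches,
gives in constant time the least \(j\) with \(\Delta_j\ge0\), and tells whether
\(\Delta_j=0\).

If \(\Delta_j>0\), the invariant holds on \([z_{j-1},z_j]\) and we continue
there. If \(\Delta_j=0\) and \(q=1\), then \(z_j\) is a meeting time. In the
remaining case we look the pair up, as follows.

\paragraph*{Disambiguation}
Call \(\{a,c\}\) \emph{ambiguous} if the tree of one of its wires, say \(a\),
has a node \(I\) of scale \(q>1\) with a probe \(z\) such that
\(\lfloor s_a(z)/q\rfloor=\lfloor s_c(z)/q\rfloor\). For fixed \(a\), \(I\),
and \(z\), this confines \(c\) to \(q\) strips, which hold at most
\(Tq<2d_a(I)\) wires. At each depth, the numbers \(d_a(I)\) sum to at most
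\(2N/T\) over all wires and nodes. There are therefore \(O(n^2BL/T)\) ambiguous
pairs. Number all pairs from \(1\) to \(n^2\), and store the wide tree of the
function that sends each ambiguous pair to one of its meeting times and all
other numbers to \(0\). It has \(O(n^2B^2L^2/T)=O(n^2/L^2)\) nodes. A query
consults it at most once, so the total query time is \(O(\log n/\log\log n)\).

\paragraph*{Space Complexity}
The trees of the wires and strips have \(O(L^2)\) bits per node, for a total of
\(O(n^2BL^3/T)=O(n^2/L)\). The tree of ambiguous pairs, the arrays of the
groups, and the sketch table also fit in \(O(n^2/L)\) bits.

\paragraph*{Preprocessing Time}
From the sorted arrays of Lemma~\ref{lem:reduce}, each node of a wire or strip
tree is built in \(O(BL)\) time, sketches included. Next, bucket the probes by
time and replay the diagram. At each probe of a node of scale \(q>1\), read the
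ambiguous partners off consecutive tracks and mark them in an \(n\times n\)
array. The same replay records the time just before each pair is swapped, which
is a meeting time. The last tree is then built from the sorted list of marked
pairs in \(O(L)\) time per node, and the sketch table in \(n^{o(1)}\) time. The
total is \(O(n^2)\), which proves Theorem~\ref{thm:fast}.

\section{Higher-Dimensional Encodings}\label{sec:high}

The chirotope of \(p_1,\dots,p_n\in\mathbb R^d\) maps \(d+1\) labels to the
sign of the determinant of the corresponding vectors \((1,p_i)\). The standard
operation of contraction~\cite{BLSWZ} reduces it to planar order types.

\begin{theorem}
For fixed \(d\ge3\), the chirotope of \(n\) points in \(\mathbb R^d\) admits an
\((O(\frac{n^d(\log\log n)^2}{\log n}),O(\frac{\log n}{\log\log n}))\)-encoding,
which can be built in \(O(n^d)\) time in the models of Theorem~\ref{thm:time}.
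\end{theorem}

\begin{proof}
Fix the first \(d-2\) labels. If their vectors are dependent, every answer is
zero. Otherwise, pass to the three-dimensional quotient by their span. In a
suitable basis, found by Gaussian elimination, the determinant equals that of
the images of the last three vectors. Write \((\alpha_i,\beta_i,\gamma_i)\) for
the image of \((1,p_i)\). Choose \(\lambda\in\{0,\dots,2n\}\) so that
\(\alpha_i'=\alpha_i+\lambda\beta_i+\lambda^2\gamma_i\) is nonzero for every
nonzero image. Each such image excludes at most two values, so trying all
values succeeds in \(O(n^2)\) time. Replacing \(\alpha_i\) by \(\alpha_i'\)
preserves determinants. The answers thus have the form~\eqref{eq:rep}, with
\(e_i=\sgn\alpha_i'\) and with the planar points
\((\beta_i/\alpha_i',\gamma_i/\alpha_i')\) for \(e_i\ne0\). Apply
Theorem~\ref{thm:fast} to each of the \(n^{d-2}\) choices of labels, and store
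an array of pointers to the results.
\end{proof}

\section{Conclusion}

The space analysis uses straightness only to count the order types of the
leaves in Lemma~\ref{lem:count}. Those leaves also mark the limit of the
method, since the number of tables keeps their size below logarithmic. We leave
open whether realizable order types can be stored in \(O(n^{2-\varepsilon})\)
bits with polylogarithmic query time.

\end{document}
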